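\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\Tc}{T_{\rm c}}

\begin{document}

\title{Stretched-exponential bounds on cluster relaxation in Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations with the Swendsen-Wang algorithm suggest that the critical
relaxation of Ising models is stretched exponential, with an exponent
$\sigma$ close to $1/3$ in two dimensions, and that it ends when
$t^{\sigma}$ is of order $\ln L$. We derive the value $1/3$ as a rigorous
one-sided bound. At the critical point of the square-lattice model, the local
energy autocorrelation and the excess free energy per site are both at least
$\exp(-Ct^{1/3})$ up to times of order $(\ln L)^{3}$. At
$T-\Tc=L^{-x}$ with any $0<x<1$, the mixing time in total variation is at
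least of order $(\ln L)^{3}$. These relaxation bounds refer to a fixed initial
configuration drawn from the equilibrium ensemble. In three dimensions we give
an inequality valid for every initial state. Combined with standard
equilibrium finite-size scaling, it excludes a logarithmic scaling formula
that holds throughout the critical window.
\end{abstract}

\maketitle

\section{Introduction}
Critical slowing down limits the system sizes accessible to Monte Carlo
simulations. Cluster algorithms~\cite{SW,Wolff} remove most of it, and the
nonequilibrium relaxation (NER) method~\cite{NERrev} extracts critical
properties before equilibrium is reached. In order to combine the two, one has
to know the functional form of the critical relaxation under cluster updates.
So far this form has been inferred from fits.

Nonomura~\cite{N14} observed a stretched exponential in the two-dimensional
Ising model and proposed the exponent $\sigma=1/3$. Nonomura and
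Tomita~\cite{NT18} then ran the Swendsen-Wang (SW) algorithm from the
perfectly-disordered state and collapsed the Binder ratio
$\langle m^{2}\rangle/\langle|m|\rangle^{2}$ with the variable
$t^{\sigma}-\ln L^{\rho}$. They obtained $\sigma=0.3277(1)$ in two
dimensions and $\sigma\approx1/6$ in three. A later analysis of the
correlation length gave $0.314(2)$ and $0.241(7)$, respectively~\cite{TN18}.
On the rigorous side, Li and Sokal~\cite{LS} bounded the autocorrelation time
from below by the specific heat, which is of order $\ln L$ in two dimensions,
and a polynomial upper bound follows from Refs.~\cite{LubSly,Ullrich}.
Numerical studies allow the Li-Sokal bound to be sharp, or sharp up to a
logarithm~\cite{SS,DZW}. We know of no derivation of the exponent $1/3$ or of
the corresponding time scale $(\ln L)^{3}$.

In the present article we prove that both arise as bounds for the SW algorithm
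in two dimensions. The energy autocorrelation and the excess free energy
cannot decay faster than a stretched exponential with $\sigma=1/3$, and just
above $\Tc$ equilibration takes at least a time of order $(\ln L)^{3}$. The
exponent comes from a balance. A box of size $\ell$ carries a mode whose
weight is a power of $1/\ell$ and whose decay rate is at most of order
$(\ln\ell)^{-2}$, and the best choice at time $t$ is $\ln\ell\sim t^{1/3}$.
The Li-Sokal test function would give only the exponent $1/2$ in this
argument. Our bounds are one-sided, and we do not prove the scaling formula of
Ref.~\cite{NT18} for the perfectly-disordered start itself.

Section II defines the quantities, states the two-dimensional results and
lists the known estimates that we use. Section III constructs the slow mode.
Sections IV and V apply it at $\Tc$ and just above $\Tc$, respectively.
Section VI treats three dimensions, and section VII discusses what remains
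open.

\section{Formulation}
We consider the Ising model
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}S_{i}S_{j},\quad S_{i}=\pm1,
\end{equation}
on a periodic lattice with $L^{d}$ sites, with $k_{\rm B}=1$ and Gibbs
distribution $\pi$. Except in section VI we take $d=2$. One SW step has two
parts. First, each edge joining equal spins is opened independently with
probability $p=1-e^{-2/T}$, which gives a bond configuration $\omega$ with
$\omega_{e}\in\{0,1\}$. Second, each open cluster receives an independent fair
sign. In two dimensions $\pc=2-\sqrt2$. The stationary run is the Markov chain
\begin{equation}
\label{chain}
\omega(0)\to S(0)\to\omega(1)\to S(1)\to\cdots,
\end{equation}
where $S(t)$ has distribution $\pi$ and $\omega(t)$ has the random-cluster
distribution with cluster weight $2$. Given $S(0)$, the configuration
$\omega(0)$ is also distributed according to the bond rule above~\cite{ES}.

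Let $\pi^{S}_{t}$ be the distribution after $t$ steps from a fixed
configuration $S$. For an edge $\langle ij\rangle$ we define
\begin{eqnarray}
\Gamma(t,L)&=&\Cov[S_{i}(0)S_{j}(0),S_{i}(t)S_{j}(t)],\\
\Delta F(t,L)&=&\sum_{S,S'}\pi(S)\,\pi^{S}_{t}(S')
 \ln\frac{\pi^{S}_{t}(S')}{\pi(S')},\\
D(t,L)&=&\sum_{S}\pi(S)\,\|\pi^{S}_{t}-\pi\|,
\end{eqnarray}
where $\|\cdot\|$ is the total-variation distance. The first is the local
energy autocorrelation. The second is the free energy of $\pi^{S}_{t}$ in
excess of its equilibrium value, in units of $T$. Since $\Delta F$ and $D$ are
averages over $S$, lower bounds on them also hold for the worst initial
configuration.

\medskip\noindent
{\bf Theorem 1.} {\it There are constants $c,C>0$ such that, at $T=\Tc$ and
for $1\le t\le c(\ln L)^{3}$,}
\begin{eqnarray}
\label{th1a}
\Gamma(t,L)&\ge&\exp(-Ct^{1/3}),\\
\label{th1b}
\Delta F(t,L)&\ge&L^{2}\exp(-Ct^{1/3}).
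\end{eqnarray}

\noindent
{\bf Theorem 2.} {\it Let $T>\Tc$ and $\xi=1/(\pc-p)$. For each $0<\delta<1$
there are constants $c_{\delta},\xi_{\delta}>0$ such that, if
$\xi_{\delta}\le\xi\le L^{1-\delta}$, then}
\begin{equation}
\label{th2}
D(t,L)\ge1-L^{-\delta/4}\quad\mbox{\it for }\
t\le c_{\delta}(\ln\xi)^{2}\ln L .
\end{equation}

The right-hand side of Eq.~(\ref{th1b}) equals
$\exp[-C(t^{1/3}-\ln L^{\rho})]$ with $\rho=2/C$, which is a function of the
scaling variable of Ref.~\cite{NT18} with $\sigma=1/3$. For $T-\Tc=L^{-x}$
with $0<x<1$, the time in Eq.~(\ref{th2}) is of order $(\ln L)^{3}$.

The proofs use the following equilibrium results. Below, $c$ and $C$ denote
positive constants that may change from line to line, and $\asymp$ means
equality up to such constants. Let $\Lambda_{n}=\{-n,\ldots,n\}^{2}$. We write
$\phi^{0}_{n,p}$ and $\phi^{1}_{n,p}$ for the free and wired random-cluster
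measures on $\Lambda_{n}$, and $\phi_{p}$ for the infinite-volume measure. The
same symbols denote expectations. We use the FKG inequality, the domain Markov
property, and monotonicity in the edge parameters and boundary
conditions~\cite{Grimmett}. Let $F_{r}$ be the indicator of an open left-right
crossing of $\Lambda_{r}$.

(i) By the exact solution~\cite{MW}, the correlation length for $p<\pc$ near
$\pc$ is comparable to $\xi=1/(\pc-p)$. On both sides of $\pc$ and close to it,
\begin{equation}
\label{ons}
|\phi_{p}(\omega_{e})-\phi_{\pc}(\omega_{e})|
\le C|p-\pc|\ln\frac{1}{|p-\pc|}.
\end{equation}

(ii) The crossing estimates of Ref.~\cite{DHN} give an exponent $0<a\le1$ with
\begin{equation}
\label{arm}
\phi^{1}_{n,\pc}(\Lambda_{r}\leftrightarrow\partial\Lambda_{n})\le C(r/n)^{a}.
\end{equation}

(iii) For an edge $e$ at the origin, put
$\Delta_{p}(n)=\phi^{1}_{n,p}(\omega_{e})-\phi^{0}_{n,p}(\omega_{e})$. Hongler
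and Smirnov~\cite{HS} computed the energy density with plus and free
boundaries, and their result implies
\begin{equation}
\label{hs}
\Delta_{\pc}(n)\asymp1/n .
\end{equation}

(iv) Put $\Delta_{p}(r,n)=\phi^{1}_{n,p}(F_{r})-\phi^{0}_{n,p}(F_{r})$.
Duminil-Copin and Manolescu (Theorems 1.3 and 1.6 and Corollary 1.7 of
Ref.~\cite{DM}) proved that, for $r<n\le c\xi$,
\begin{eqnarray*}
&&\Delta_{p}(r)\Delta_{p}(r,n)\asymp\Delta_{p}(n)\asymp\Delta_{\pc}(n),\\
&&\frac{d}{dp}\phi_{p}(F_{r})\ge c\sum_{r<j\le n}j\Delta_{p}(j)\Delta_{p}(r,j).
\end{eqnarray*}
Inserting Eq.~(\ref{hs}), we have for $2\le2r\le n\le c\xi$
\begin{equation}
\label{dm}
\Delta_{p}(r,n)\le\frac{Cr}{n},\qquad
\frac{d}{dp}\phi_{p}(F_{r})\ge c\,r\ln\frac{n}{r}.
\end{equation}

(v) For $p<\pc$ near $\pc$,
\begin{equation}
\label{decay}
\phi^{1}_{n,p}(0\leftrightarrow\partial\Lambda_{n})\le Cn\,e^{-cn/\xi}.
\end{equation}
Indeed, the left-hand side is the magnetization at the origin with plus
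boundary spins. The GHS inequality~\cite{GHS} bounds it by
$(2/T)\sum_{y\in\partial\Lambda_{n-1}}\langle S_{0}S_{y}\rangle$. Each term is
at most $e^{-c(n-1)/\xi}$ by (i), the Griffiths inequalities and
Ref.~\cite{MMS}. We also use the standard monotone coupling~\cite{Alexander}:
under any two boundary conditions on $\Lambda_{2R}$, the distributions in
$\Lambda_{R}$ differ in total variation by at most
$2\phi^{1}_{2R,p}(\Lambda_{R}\leftrightarrow\partial\Lambda_{2R})$.

\section{Slow mode in the two-dimensional Ising model}
In this section we bound the bond autocorrelation
\begin{equation}
g(t)=\Cov[\omega_{e}(0),\omega_{e}(t)],
\end{equation}
which is the same for all edges by symmetry. We show that there are constants
$b$ and $\ell_{0}$ for which
\begin{equation}
\label{key}
g(t)\ge\ell^{-4}\exp[-bt/(\ln\ell)^{2}]
\end{equation}
for all $t\ge0$, whenever $K$ is an integer and
\begin{equation}
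\label{cond}
\ell=4^{K}\ge\ell_{0},\quad L\ge\ell^{21},\quad0\le\pc-p\le\ell^{-21}.
\end{equation}

Let $P$ be the transition operator of $\omega(t)$. It conditions first on the
spins and then on the bonds. It is therefore self-adjoint with spectrum in
$[0,1]$, and
\begin{equation}
{\cal E}(f)\equiv\langle f,(1-P)f\rangle=\E\,\Var(f\,|\,S).
\end{equation}
Li and Sokal~\cite{LS} applied this identity to the number of open bonds. We
apply it to a sum of crossing indicators over many scales. Their responses to
the energy add coherently, while their one-step fluctuations are nearly
orthogonal.

\subsection{Response of crossings to the energy}
Here we work with $\phi=\phi_{\pc}$ on the infinite lattice. Let $N_{\ell}$ be
the number of open edges in $\Lambda_{\ell}$, and let a bar denote subtraction
of the mean. We claim that, for large $\ell$ and $1\le r\le\sqrt{\ell}$,
\begin{equation}
\label{static}
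\Var N_{\ell}\le C\ell^{2}\ln\ell,\qquad
\Cov(F_{r},N_{\ell})\ge c\,r\ln\ell .
\end{equation}

Let $\phi^{\theta}$ be $\phi$ reweighted by $e^{-\theta N_{\ell}}$. This
changes the parameter inside $\Lambda_{\ell}$ to $p_{\theta}$, where
$p_{\theta}/(1-p_{\theta})=e^{-\theta}\pc/(1-\pc)$. By monotonicity,
$\phi^{\theta}$ lies between $\phi$ and $\phi_{p_{\theta}}$. Hence
Eq.~(\ref{ons}) gives
$|\phi^{\theta}(\bar N_{\ell})|\le C\ell^{2}|\theta|\ln(1/|\theta|)$ for small
$|\theta|$. Integrating in $\theta$, we obtain
\begin{equation}
\label{mgf}
\ln\phi(e^{-\theta\bar N_{\ell}})\le C_{1}\ell^{2}\theta^{2}\ln(1/|\theta|).
\end{equation}
The choices $\theta=\pm\ell^{-2}$ and the inequality $y^{2}/2\le\cosh y-1$
prove the first part of Eq.~(\ref{static}).

Next, take $\theta=\kappa/(\ell\ln\ell)$ with a constant $\kappa\ge1$. For
large $\ell$, Eq.~(\ref{dm}) applies with $n=\ell$ at all
$p_{\theta}\le p<\pc$. Its second part gives
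$\phi(F_{r})-\phi_{p_{\theta}}(F_{r})\ge c_{1}\kappa r/\ell$. Both
$\phi^{\theta}(F_{r})$ and $\phi_{p_{\theta}}(F_{r})$ lie between the free and
wired values on $\Lambda_{\ell}$ at $p_{\theta}$, so they differ by at most
$C_{2}r/\ell$. The constants $c_{1}$ and $C_{2}$ do not depend on $\kappa$,
and we fix $\kappa$ so that $c_{1}\kappa\ge C_{2}+1$. The weight
$W=e^{-\theta\bar N_{\ell}}$ has mean at least $1$, and thus
\begin{equation}
-\Cov(F_{r},W)=\phi(W)[\phi(F_{r})-\phi^{\theta}(F_{r})]\ge r/\ell .
\end{equation}

We now replace $W$ by $N_{\ell}$. Put $Q=\exp(C_{1}\kappa^{2}+2)$. The
function $Q\theta N_{\ell}+\min(W,Q)$ is increasing in $N_{\ell}$, so the FKG
inequality gives
\begin{eqnarray}
Q\theta\,\Cov(F_{r},N_{\ell})&\ge&-\Cov(F_{r},\min(W,Q))\nonumber\\
&\ge&r/\ell-\phi[(W-Q)_{+}].
\end{eqnarray}
Applying Eq.~(\ref{mgf}) with $\theta$ replaced by $\kappa/\ell$, we find
\begin{equation}
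\phi[(W-Q)_{+}]\le Q^{1-\ln\ell}\,\phi(W^{\ln\ell})\le Q\ell^{-2}.
\end{equation}
For large $\ell$ this is less than $r/(2\ell)$, and the second part of
Eq.~(\ref{static}) follows.

\subsection{Multiscale observable}
For $2\le k\le K$, divide $\{0,\ldots,\ell-1\}^{2}$ into squares of side
$2^{k}$. A $k$-cell is the set of edges going right or upward from the sites
of one square. Distinct $k$-cells are disjoint, and for $j<k$ each $j$-cell
lies in one $k$-cell. For the $k$-cell $B$ with lower-left corner $x_{B}$, let
$F_{B}$ be the translate of $F_{2^{k-2}}$ centered at
$x_{B}+(2^{k-1},2^{k-1})$. It depends only on edges of $B$. We define
\begin{equation}
G=\sum_{k=2}^{K}G_{k},\qquad
G_{k}=2^{k}\sum_{k\mbox{\scriptsize-cells }B}F_{B},
\end{equation}
so that $0\le G\le\ell^{2}$, and we put $N=N_{2\ell}$.

The box of radius $\ell$ around each center lies in $\Lambda_{2\ell}$, and the
edges outside it contribute nonnegative covariances by the FKG inequality.
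Hence $\Cov(F_{B},N)\ge c2^{k}K$ by Eq.~(\ref{static}). There are
$(\ell/2^{k})^{2}$ cells of level $k$, which gives
\begin{equation}
\label{cov}
\Cov(G,N)\ge c\ell^{2}K^{2},\qquad\Var N\le C\ell^{2}K .
\end{equation}

These estimates also hold on the periodic lattice under the conditions
(\ref{cond}). To see this, take $n=\ell^{7}$. On $\Lambda_{n}$, both the
periodic measure at $p$ and $\phi_{\pc}$ lie between $\phi^{0}_{n,p}$ and
$\phi^{1}_{n,\pc}$. By monotone coupling, their distance on $\Lambda_{2\ell}$
is at most
\begin{eqnarray}
&&2\sum_{e\subset\Lambda_{2\ell}}
[\phi^{1}_{n,\pc}(\omega_{e})-\phi^{0}_{n,p}(\omega_{e})]\nonumber\\
&&\qquad\le C\ell^{2}[n^{-1}+n^{2}(\pc-p)]\le C\ell^{-5}.
\end{eqnarray}
Here we used Eq.~(\ref{hs}) and the elementary bound
$|d\phi^{0}_{n,p}(\omega_{e})/dp|\le Cn^{2}$. Since $G$ and $N$ are at most
$C\ell^{2}$, the covariances change by $O(1/\ell)$. From now on we work on the
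periodic lattice.

\subsection{One-step fluctuation}
We next prove
\begin{equation}
\label{dir}
{\cal E}(G)\le C\ell^{2}K .
\end{equation}
Given $S$, the edges are independent. Therefore
$\Var(G_{k}\,|\,S)\le\ell^{2}/4$, and it remains to bound the covariances
between levels $j<k$. For this we use the revealment argument of O'Donnell and
Servedio~\cite{OS}, in the block form that Garban used for
percolation~\cite{Garban}.

Fix a $k$-cell $B$. It contains $u^{2}$ cells of level $j$, where $u=2^{k-j}$,
and we denote them by $B'$. Consider the box whose crossing defines $F_{B}$.
Call one of its sites wet if it lies on the left side, or is joined to that
side by open edges of the box that have already been inspected. As long as an
uninspected $B'$ contains an edge of the box with a wet endpoint, inspect all
edges of the first such cell. At the end $F_{B}$ is known. Let ${\cal R}$ be
the set of inspected cells, and put $X_{B'}=F_{B'}-\E(F_{B'}\,|\,S)$.

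We condition on $S$. If $B'$ is not inspected, changing its edges alters
neither the exploration nor $F_{B}$. Thus $F_{B}\mathbf{1}(B'\notin{\cal R})$
is independent of $X_{B'}$, and
\begin{equation}
\Cov\Big(F_{B},\sum_{B'\subset B}F_{B'}\,\Big|\,S\Big)
=\E\Big(F_{B}\sum_{B'\in{\cal R}}X_{B'}\,\Big|\,S\Big).
\end{equation}
Each cell is chosen before its edges are seen, so the terms of the last sum
are martingale differences in the order of inspection. Its second moment is
therefore at most $\E(|{\cal R}|\mid S)/4$. By the Cauchy-Schwarz inequality,
the average over $S$ of the covariance is at most $(\E|{\cal R}|)^{1/2}$ in
absolute value.

After averaging over $S$, the bonds have the random-cluster distribution, and
we can use Eq.~(\ref{arm}). At most $Cu^{3/2}$ cells $B'$ have their corner
within distance $2^{j+1}\sqrt u$ of the line containing the left side. Any
other cell is inspected only if an open path runs from
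$x_{B'}+\Lambda_{2^{j}}$ to distance $2^{j}\sqrt u$ from $x_{B'}$. This has
probability at most $Cu^{-a/2}$. Hence $\E|{\cal R}|\le Cu^{2-a/2}$. The
$j$-cells outside $B$ are independent of $F_{B}$ given $S$, and so
\begin{eqnarray}
|\E\,\Cov(G_{j},G_{k}\,|\,S)|
&\le&2^{j+k}(\ell/2^{k})^{2}\,Cu^{1-a/4}\nonumber\\
&=&C\ell^{2}\,2^{-a(k-j)/4}.
\end{eqnarray}
Summation over $j$ and $k$ proves Eq.~(\ref{dir}).

\subsection{Spectral weight of a single bond}
Let $\Pi$ be the spectral projection of $P$ on $[1-\gamma,1]$, where
$\gamma=\lambda/K^{2}$, and let $\|\cdot\|_{2}$ be the $L^{2}$ norm in
equilibrium. Since $\|(1-\Pi)\bar G\|_{2}^{2}\le{\cal E}(G)/\gamma$,
Eqs.~(\ref{cov}) and (\ref{dir}) give
\begin{eqnarray}
\langle\bar G,\Pi\bar N\rangle
&\ge&\Cov(G,N)-[{\cal E}(G)\,\Var N/\gamma]^{1/2}\nonumber\\
&\ge&(c-C\lambda^{-1/2})\,\ell^{2}K^{2}.
\end{eqnarray}
Fix the constant $\lambda$ so large that the prefactor is at least $c/2$. As
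$\|\bar G\|_{2}\le\ell^{2}$, we obtain $\|\Pi\bar N\|_{2}\ge cK^{2}/2$.

The function $\bar N$ is a sum of at most $C\ell^{2}$ terms $\bar\omega_{e}$,
and by symmetry their projections all have the same norm. Thus
$\|\Pi\bar\omega_{e}\|_{2}\ge\ell^{-2}$ for large $K$. Because $P$ is
nonnegative and $\gamma\le1/2$ for large $K$,
\begin{equation}
g(t)\ge(1-\gamma)^{t}\,\|\Pi\bar\omega_{e}\|_{2}^{2}
\ge\ell^{-4}e^{-2\gamma t}.
\end{equation}
This is Eq.~(\ref{key}).

\section{Stretched-exponential bounds at the critical point}
In this section we prove Theorem 1. Take $p=\pc$ and
$K=K_{0}+\lceil t^{1/3}\rceil$, where $4^{K_{0}}\ge\ell_{0}$. The conditions
(\ref{cond}) hold for $1\le t\le c(\ln L)^{3}$ if $c$ is small enough. Then
Eq.~(\ref{key}) yields
\begin{equation}
\label{gstar}
g(t+1)\ge g_{*}\equiv\exp(-C_{0}t^{1/3}).
\end{equation}
For $e=\langle ij\rangle$ we have $\E(\omega_{e}\,|\,S)=p(1+S_{i}S_{j})/2$.
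Applying this at both ends of the chain (\ref{chain}) gives
$g(t+1)=p^{2}\Gamma(t,L)/4$, which proves Eq.~(\ref{th1a}).

For the free energy we use standard properties of the entropy $H$ and the
mutual information $I$~\cite{CT}. By definition $\Delta F=I(S(0);S(t))$.
Choose parallel edges $e_{1},\ldots,e_{M}$ on a square grid of spacing $3R$,
with $M=\lfloor L/3R\rfloor^{2}$, and put
\begin{equation}
\label{Y}
Y_{i}=\omega_{e_{i}}(0),\qquad Y_{i}'=\omega_{e_{i}}(t+1).
\end{equation}
Write $Y_{<i}=(Y_{1},\ldots,Y_{i-1})$. Data processing along the chain
(\ref{chain}) and the chain rule give
\begin{eqnarray}
\Delta F&\ge&I(Y;Y')\ge\sum_{i}[H(Y_{i}|Y_{<i})-H(Y_{i}|Y_{i}')]\nonumber\\
&=&\sum_{i}[I(Y_{i};Y_{i}')-I(Y_{i};Y_{<i})].
\end{eqnarray}

The distribution of $(Y_{i},Y_{i}')$ is at distance $2g(t+1)$ from the product
of its marginals. Hence $I(Y_{i};Y_{i}')\ge8g_{*}^{2}$ by Pinsker's
inequality. Conditioning on $Y_{<i}$ changes the mean of $Y_{i}$ by at most
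$\Delta_{\pc}(R)\le C/R$. The relative entropy of two Bernoulli distributions
satisfies
\begin{equation}
\label{bern}
y\ln\frac{y}{z}+(1-y)\ln\frac{1-y}{1-z}\le\frac{(y-z)^{2}}{z(1-z)},
\end{equation}
and the mean of $Y_{i}$ is bounded away from $0$ and $1$. Therefore
$I(Y_{i};Y_{<i})\le C/R^{2}$.

We choose $R=\lceil C_{3}/g_{*}\rceil$ with $C_{3}$ so large that this last
bound is at most $4g_{*}^{2}$. After decreasing the constant in the range of
$t$, we have $6R\le L$. Thus
\begin{equation}
\Delta F\ge4Mg_{*}^{2}\ge cL^{2}g_{*}^{4},
\end{equation}
which proves Eq.~(\ref{th1b}). In particular, the excess free energy still
exceeds $L$ at a time of order $(\ln L)^{3}$.

\section{Equilibration time just above the critical point}
In this section we prove Theorem 2. Many distant regions each keep a weak
memory of the initial configuration, and we add these memories up. Arguments
of this type are standard for local updates~\cite{Hayes}. Here we also need to
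control how far the clusters reach. Since $L\ge\xi\ge\xi_{\delta}$, we may
assume that both $L$ and $\xi$ are large.

Let $\ell$ be the largest power of $4$ not exceeding $\xi^{\delta/21}$. The
conditions (\ref{cond}) hold, and we have $\ell^{-4}\ge L^{-\delta/4}$ and
$\ln\ell\ge(\delta/42)\ln\xi$. For a small enough $c_{\delta}\le1$,
Eq.~(\ref{key}) gives
\begin{equation}
\label{signal}
g(t+1)\ge L^{-\delta/2}
\end{equation}
in the time range of Eq.~(\ref{th2}). In this range $t\le(\ln L)^{3}$.

Put $w=\lceil\xi(\ln L)^{2}\rceil$ and $R=\lceil\xi(\ln L)^{6}\rceil$, so that
$(t+2)(w+1)\le R$. Take the variables (\ref{Y}) on a grid of spacing $5R$.
Their number $M$ is at least $L^{3\delta/2}$. We study
\begin{equation}
Z=\frac1M\sum_{i}\bar Y_{i}\bar Y_{i}',
\end{equation}
whose mean in the stationary run is $g(t+1)$.

To bound its variance, we realize each SW step with an independent fair sign
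at every site and an independent Bernoulli($p$) mark on every edge. A cluster
takes the sign of its first site in a fixed ordering. An edge joining equal
spins is opened if it is marked. We also define a truncated run with the same
$\omega(0)$, signs and marks, in which the cluster of a site $x$ is computed
inside $x+\Lambda_{w}$.

The two runs agree through $\omega(t+1)$ unless some $\omega(s)$ with $s\le t$
connects a site $x$ to the boundary of $x+\Lambda_{w}$. By stationarity and
Eq.~(\ref{decay}), this has probability at most
\begin{equation}
C(t+1)L^{2}w\,e^{-c(\ln L)^{2}}\le L^{-10}.
\end{equation}
In the truncated run, dependence spreads by at most $w+1$ per step. Hence
$\bar Y_{i}\bar Y_{i}'$ depends only on $\omega(0)$, the signs and the marks
in the box of radius $R$ around $e_{i}$. The signs and marks in different
boxes are independent. By Eq.~(\ref{decay}) and the coupling bound in (v),
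functions of $\omega(0)$ in different boxes that are bounded by $1$ have
covariance $O(L^{-10})$. Distinct terms of $Z$ in the true run therefore have
covariance $O(L^{-10})$, and $\Var Z\le2/M$.

If instead $\omega(0)$ and $\omega(t+1)$ were independent equilibrium samples,
$Z$ would have mean zero and variance
$M^{-2}\sum_{i,j}\Cov(Y_{i},Y_{j})^{2}\le2/M$. Apply Chebyshev's inequality to
the event $Z>g(t+1)/2$ under both distributions. Their distance is then at
least
\begin{equation}
1-\frac{16}{Mg(t+1)^{2}}\ge1-16L^{-\delta/2}\ge1-L^{-\delta/4}.
\end{equation}
Finally, $D(t,L)$ is the distance between the distribution of $(S(0),S(t))$
and $\pi\otimes\pi$. Applying the bond rule independently to the two
configurations produces the two distributions just compared, and it cannot
increase the distance. This proves Theorem 2.

The theorem also restricts runs from any other initial state, including the
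perfectly-disordered one. Suppose that in such a run the pair $(S(s),S(s+t))$
is within distance $\eta$ of $\pi\otimes\pi$. Then the distribution of $S(s)$
is within $\eta$ of $\pi$, so the pair is also within $\eta$ of the stationary
pair. Hence $\eta\ge D(t,L)/2$. At $T-\Tc=L^{-x}$, no run yields two nearly
independent equilibrium samples in fewer than $c(\ln L)^{3}$ steps, with $c$
depending on $x$.

\section{Bounds in the three-dimensional Ising model}
In three dimensions, Ref.~\cite{NT18} applies the logarithmic scaling plot at
several temperatures around $\Tc$. We show that a short run cannot resolve
such temperatures, whatever its initial state. The argument is a dynamical
counterpart of the bound of Chayes, Chayes, Fisher and Spencer for disordered
systems~\cite{CCFS}.

Let $\mu_{p}$ and $\mu_{p'}$ be the distributions of two runs of $t$ steps
from the same initial distribution, in any dimension $d$. The parameter enters
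only through at most $dL^{d}$ independent bond decisions per step. The chain
rule for the relative entropy, Eq.~(\ref{bern}) and Pinsker's inequality give
\begin{equation}
\label{cr}
\|\mu_{p}-\mu_{p'}\|\le|p-p'|
\left[\frac{d\,L^{d}\,t}{2p'(1-p')}\right]^{1/2}.
\end{equation}
This inequality is unconditional.

We now assume equilibrium finite-size scaling, which has not been proved in
three dimensions. Precisely, we assume that for some fixed $y>0$ the
equilibrium distributions of $|m|$ at $\pc$ and at $\pc-yL^{-1/\nu}$ stay at
distance at least $\eta>0$ as $L\to\infty$. Suppose that at time $t$ each of
the two runs is within $\eta/3$ of its equilibrium distribution of $|m|$. Then
the left-hand side of Eq.~(\ref{cr}) is at least $\eta/3$, and
\begin{equation}
\label{3d}
t\ge cL^{2/\nu-d}.
\end{equation}
With $\nu=0.629971(4)$~\cite{Kos}, the exponent in three dimensions is about
$0.175$. This is the Li-Sokal power $\alpha/\nu$, obtained here for relaxation
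from an arbitrary initial state.

Under this assumption, the distribution of $|m|$ cannot reach equilibrium
throughout the critical window at $t^{\sigma}=O(\ln L)$, for any $\sigma>0$. A
logarithmic collapse of the approach to equilibrium over this window can then
only be a finite-size crossover. Equation (\ref{3d}) does not exclude an
accidentally fast relaxation from a special initial state at one temperature.

\section{Summary and discussion}
We have shown that the exponent $1/3$ found in simulations of the
two-dimensional Ising model is a rigorous limit on the speed of the SW
algorithm. If the critical energy autocorrelation or the excess free energy
per site decays as $\exp(-ct^{\sigma})$ in the limit $L\to\infty$, then
$\sigma\le1/3$. Equilibration takes at least a time of order $(\ln L)^{3}$, in
relative entropy at $\Tc$ and in total variation at $T-\Tc=L^{-x}$. In three
dimensions, standard finite-size scaling forces a power of $L$ somewhere in
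the critical window.

We expect the two-dimensional bounds to be sharp, for the following heuristic
reason. In Eqs.~(\ref{cov}) and (\ref{dir}), every octave of length scales
stores the same amount of energy fluctuation and exchanges it mainly with
neighboring octaves. A thermal perturbation should then diffuse in the
logarithm of the length scale, and need a time $(\ln\ell)^{2}$ to relax at
scale $\ell$. A growing correlation length would obey
$d\ln\xi(t)/dt\sim[\ln\xi(t)]^{-2}$, which gives $\ln\xi(t)\sim t^{1/3}$ and
the scaling variable of Ref.~\cite{NT18}. This picture is not a proof.

Three questions remain open. The first is a matching upper bound. The second
is the total-variation bound exactly at $\Tc$, where the truncation of section
V fails. The third is the same exponent for the magnetization or the Binder
ratio from the perfectly-disordered state. The SW dynamics is not monotone,
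and our argument does not control the overlap of that particular state with
the slow mode.

\end{document}
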